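# Interpolation in Generalized Basic Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all varieties of commutative GBL-algebras, bounded or not, that have the amalgamation property. There are countably many, and the variety of all such algebras is among them. This removes prelinearity from Fussner and Santschi's classification for BL-algebras, and idempotence from Maksimova's classification for Heyting algebras. We also show that countability fails if divisibility is removed instead: continuum many varieties of MTL-algebras have the amalgamation property. Hence continuum many substructural logics with exchange and weakening have deductive interpolation, which answers a question left open by Fussner and Santschi.

## 1. Introduction

Intuitionistic logic and Hájek's basic logic **BL** both validate exchange, weakening, and the divisibility law $x(x\to y)\approx x\wedge y$. These principles define *generalized basic logic*, whose models are the bounded commutative GBL-algebras [12]. Adding idempotence gives Heyting algebras, and adding prelinearity gives BL-algebras. An axiomatic extension has the *deductive interpolation property* if, whenever $\varphi\vdash\psi$, there is a formula $\chi$ in the common variables with $\varphi\vdash\chi$ and $\chi\vdash\psi$. This holds exactly when the associated variety has the amalgamation property (AP) [14].

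Both special cases are fully understood. Maksimova [13] showed that eight varieties of Heyting algebras have the AP. Fussner and Santschi [7] listed the countably many varieties of BL-algebras with the AP, solving a problem of Montagna [15] and building on [1, 5, 14]. Amalgamation in some classes of GBL-algebras was considered in [14], but we know of no classification covering both theorems.

Less is known without divisibility. Continuum many logics with exchange have deductive interpolation [9], and [7, Section 7] records as open whether this persists under weakening. The variety of MTL-algebras, the prelinear algebras in this setting, lacks the AP [11].

This paper settles both matters. We prove that a variety of bounded commutative GBL-algebras has the AP if and only if it is listed in [7] or belongs to one of six explicit countable families (Theorem 5.7). We then construct continuum many varieties of MTL-algebras with the AP (Theorem 6.2).

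Without prelinearity, subdirectly irreducible algebras need not be chains, but they still have a totally ordered top summand [2]. We sort elements into three types and record which types may occur below which tops. Amalgams are built by removing one top at a time. This induction combines Blok and Ferreirim's approach to finite embeddability [2] with Maksimova's use of matching pairs of filters [13]. Our use of essential extensions follows [7]. For the converse, we show that the AP severely restricts how a variety can depart from linearity.

Section 2 collects background, and Section 3 defines the six families. Section 4 proves that they have the AP, and Section 5 proves that the list is complete. Section 6 treats MTL-algebras. Sections 7 and 8 contain the logical consequences and some final remarks.

## 2. Preliminaries

Until Section 6, an *algebra* is a divisible commutative integral residuated lattice with a designated least element $0$. Omitting $0$ from the signature gives *unbounded algebras*. We write $\neg x=x\to0$.

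Congruences correspond to filters. They distribute, permute, and extend from subalgebras. Subdirectly irreducible (SI) and finitely subdirectly irreducible (FSI) algebras are taken to be non-trivial, and FSI means that $1$ is join-irreducible. A filter is *prime* if its quotient is FSI. Every algebra embeds in an ultraproduct of finite products of its SI quotients, and single factors suffice if it is FSI. Elements $a,b$ are *orthogonal* if $a\vee b=1$; the filters they generate then meet trivially.

An extension $A\le B$ is *essential* if every non-trivial filter of $B$ meets $A$ non-trivially. Essential extensions preserve being SI or FSI. Every extension of $A$ has a quotient that is an essential extension of $A$.

As in [7], put $\text{Ł}_m=\Gamma(\mathbb Z,m)$ and $\text{Ł}_{m,\omega}=\Gamma(\mathbb Z\times_{\rm lex}\mathbb Z,(m,0))$, with $0$-free reducts $W_m$ and $W_{m,\omega}$. We write $\mathbf 2$ for $\text{Ł}_1$ or $W_1$, and $\mathbf Z$ for the negative cone of $\mathbb Z$. For MV-algebras and McNaughton functions, see [3].

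The ordinal sum $B\oplus H$ of a non-trivial algebra and an unbounded algebra is formed as for hoops. It is an algebra provided that $B$ is FSI or $H$ has a least element. Orthogonal elements of $B\setminus\{1\}$ then have join $\min H$. A proper filter $H$ of $A$ is a *cut* if $a\le h$ and $h\to a=a$ for all $a\notin H$ and $h\in H$. In that case $A\cong(A/H)\oplus H$.

If $A$ is finitely generated, a totally ordered cut $H$ is generated by the generators lying in $H$ together with $\min H$, if it exists. So $H$ is a finite sum of finitely generated Wajsberg chains, each having finitely many filters.

**Proposition 2.1.**

1. [6, Cor. 3.5], [8, §3] A variety has the AP iff each span of finitely generated FSI members has an amalgam in it. For a variety generated by chains, this holds iff each span $A\le B$, $A\le C$ of chains with $A\le C$ essential has a chain amalgam. Finitely generated spans suffice here too.
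2. [5], [14, Thm. 63] The non-trivial varieties of MV-algebras with the AP are $\mathbb V(\text{Ł}_m)$, $\mathbb V(\text{Ł}_{m,\omega})$ and $\mathsf{MV}$. The varieties of Wajsberg hoops with the AP that contain $\mathbf 2$ are $\mathbb V(W_n)$, $\mathbb V(W_n,\mathbf Z)$, $\mathbb V(W_{n,\omega})$ and $\mathsf{WH}$.
3. [1, Thm. 5], [7, §4] The chains of each MV-variety in (2) have the AP. So do the cancellative chains, and the finite ordinal sums of cancellative chains.
4. [2] An SI algebra is an MV-chain or has the form $B\oplus T$ with $T$ an SI Wajsberg chain.

The chains of $\mathbb V(W_{n,\omega})$ are the cancellative chains and the bounded chains whose simple quotient embeds in $W_n$. The chains of $\mathbb V(W_n,\mathbf Z)$ are cancellative or embed in $W_n$. A bounded non-simple Wajsberg chain contains $W_{1,\omega}$. These descriptions and their MV-analogues show that each variety in (2) contains a chain as soon as it contains its one-generated subalgebras. Hence each is defined by equations in one variable.

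In (4) we call $T$ a *proper top*; an SI MV-chain is its own top. For $t\in T\setminus\{1\}$,

$$T=\{a:(a\to t)\to t=(t\to a)\to a\}.\tag{2.1}$$

A *test* for $a\neq1$ is the quotient by a filter maximal among those omitting $a$. It is SI, with $a$ in its monolith and hence in its top. A *hoop term* is a term without $\vee$. Since $B$ is closed under hoop terms in $B\oplus T$, we obtain a principle that we call *testing*:

> To verify an equation between hoop terms at $a_1,\dots,a_k$, it suffices to check the MV-chain quotients and the SI quotients whose proper top contains some $a_j\ne1$.

**Lemma 2.2.** If $a,b$ are incomparable in an FSI algebra, then it has an SI quotient $B\oplus T$ with $T$ bounded, $a,b\notin T$, and $a\to b$, $b\to a$ orthogonal in $B$ and different from $1$.

*Proof.* Take a test for $(a\to b)\vee(b\to a)$. There $a,b$ remain incomparable, so they lie outside the top. Both implications lie in $B\setminus\{1\}$, while their join lies in $T$. ∎

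An element is *regular* if $\neg\neg a=a$, and *dense* if $\neg a=0$. Put $\delta(a)=\neg\neg a\to a$. The following facts are standard [4] and also follow by testing. The dense elements form a filter $\operatorname{Den}A$. The regular elements form a subhoop $\operatorname{Reg}A$ isomorphic to the MV-algebra $A/\operatorname{Den}A$. The element $\delta(a)$ is dense, and $a=\neg\neg a\cdot\delta(a)=\neg\neg a\wedge\delta(a)$. If $r$ is regular, then so is $a\to r$, and $d\to r=r$ for dense $d$. Nilpotent elements lie below dense ones. In particular, $\operatorname{Den}A$ is a cut whenever regular elements are comparable with dense ones.

An algebra is *local* if it has exactly one maximal filter, $\operatorname{Rad}A$. It then has a unique homomorphism $\operatorname{st}$ into $[0,1]$, and all elements outside $\operatorname{Rad}A$ are nilpotent. The *fibre product* of local algebras is the local algebra

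$$B_1\bowtie\dots\bowtie B_k=\{(b_1,\dots,b_k):\operatorname{st}b_1=\dots=\operatorname{st}b_k\}.$$

A local algebra embeds in an ultraproduct of fibre products of its SI quotients.

**Lemma 2.3.** Let $B,C$ be local subalgebras of some algebra, with a common simple subalgebra $S$ such that $\operatorname{st}B=\operatorname{st}C=\operatorname{st}S$. If $\operatorname{Rad}B$ and $\operatorname{Rad}C$ are elementwise orthogonal, then $B\cup C$ generates a copy of $B\bowtie C$.

*Proof.* We may assume both radicals are non-trivial. In the generated algebra $E$ they generate filters $F_B,F_C$ that meet trivially. Thus $B\cap F_C$ is a proper filter meeting $\operatorname{Rad}B$ trivially, so it is trivial. Modulo $F_C$, the algebra $C$ collapses onto $S$, whence $E/F_C\cong B$. Likewise $E/F_B\cong C$, and $E/(F_B\vee F_C)\cong S$. The claim follows from permutability. ∎

## 3. Types and six families of varieties

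Call $a$ *cancellative* if $a^k\to a^{k+1}=a$ for all $k$. We distinguish three *types* of elements:

- $\mathsf i$-elements are regular and cancellative;
- $\mathsf z$-elements are dense and cancellative;
- $\mathsf w$-elements are dense and idempotent.

Such elements are called *typed*. Let $\operatorname{tp}A$ be the set of types of elements $\neq1$ in ultrapowers of $A$. In an SI algebra, each $a\ne1$ in the monolith has a power that is typed and $\neq 1$, unless the algebra is simple.

Put $T_{\mathsf w}=\mathbf 2$ and $T_{\mathsf z}=\mathbf Z$. For a simple algebra $S=\Gamma(G,u)$, put $S[\mathsf i]=\Gamma(G\times_{\rm lex}\mathbb Z,(u,0))$, and put $S[Y]=S\oplus T_Y$ for $Y\neq\mathsf i$. Write $E_X=\mathbf 2[X]$.

**Lemma 3.1.**

1. Products of $X$-elements are $X$-elements. If $X\neq\mathsf w$ and $b$ is an $X$-element, then so is $a\to b$.
2. A simple subalgebra $S$ and an $X$-element $a\ne1$ generate a copy of $S[X]$ with coatom $a$.
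3. If $a$ is regular (dense) and has no idempotent power, then some ultrapower has an $\mathsf i$-element ($\mathsf z$-element) $c$ with $a\le c<1$.
4. In a local algebra, regular elements of the radical are $\mathsf i$-elements. Each $a\in\operatorname{Rad}A\setminus\{1\}$ generates, in some ultrapower, a filter containing a typed element $\neq1$.

*Proof.* Item (1) follows by testing.

For (2), in each quotient to be tested, either $a=1$ or $S$ and $a$ generate $S[X]$. So there is a hoop homomorphism from $S[X]$ that fixes $S$ and sends the coatom to $a$. It is injective since $a\ne1$, and it preserves joins since $S[X]$ is a chain.

For (3), let $c_k=a^k\to a^{k+1}$, so that $a\le c_k<1$. Testing gives $c_k^j\to c_k^{j+1}=c_k$ for $j\le k$. Take $c=(c_k)_k$.

In (4), the first claim follows by testing. If $a$ is not regular, then either $\delta(a)$ has an idempotent power or (3) applies to it. ∎

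A local algebra is *$\Delta$-tame* if its radical is generated as a filter by elements with types in $\Delta$. It is *tame* if this holds for some $\Delta$. Chains are tame. Fibre products preserve $\Delta$-tameness, and adding a Wajsberg chain on top preserves tameness.

Fix an MV-variety $\mathcal M$ and a hoop variety $\mathcal W$ from Proposition 2.1(2). Let $\Theta$ contain $\mathsf w$, contain $\mathsf i$ unless $\mathcal M=\mathbb V(\text{Ł}_m)$, and contain $\mathsf z$ unless $\mathcal W=\mathbb V(W_n)$. A *datum* $\tau$ consists of $\mathcal M$, $\mathcal W$, and sets $\Pi_Y\subseteq\Theta$ for $Y\in\Theta\setminus\{\mathsf i\}$, subject to the following conditions.

- **(D1)** If $\mathcal M=\mathsf{MV}$, then $\mathsf i\in\Pi_Y$.
- **(D2)** If $W_{1,\omega}\in\mathcal W$, then $\Pi_{\mathsf z}=\Pi_{\mathsf w}$, and $\mathsf z\in\Pi_Y$ implies $\mathsf w\in\Pi_Y$.
- **(D3)** If $\mathcal W=\mathsf{WH}$, then $\mathsf w\in\Pi_Y$ implies $\mathsf z\in\Pi_Y$.
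- **(D4)** If $X\in\Pi_Y\setminus\{\mathsf i\}$, then $\Pi_X\subseteq\Pi_Y$.
- **(D5)** If $\mathsf i,\mathsf w\in\Pi_{\mathsf z}$, then $\mathsf i\in\Pi_{\mathsf w}$.

For a non-trivial chain $T\in\mathcal W$, let $\Pi_T$ be $\Pi_{\mathsf w}$ if $T$ is bounded, and $\Pi_{\mathsf z}$ otherwise. Let $\mathsf G(\tau)$ be the class of algebras each of whose SI quotients is either a chain in $\mathcal M$, or of the form $B\oplus T$ with $T\in\mathcal W$ and $\operatorname{tp}B\subseteq\Pi_T$.

**Lemma 3.2.** $\mathsf G(\tau)$ is a variety. Within it, each condition $\operatorname{tp}A\subseteq\Pi_Y$ is defined by an equation $s_Y(x)\approx1$.

*Proof.* Substitute $\neg\neg x$ into the one-variable equations for $\mathcal M$, and $\delta(x)$ into those for $\mathcal W$. By testing, the resulting equations say that the SI quotients are chains in $\mathcal M$ or have proper tops in $\mathcal W$. Assume these equations. For $N$ exceeding the parameters $m,n$, put

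$$t_{\mathsf i}=(\neg\neg x)^N\to(\neg\neg x)^{N+1},\qquad t_{\mathsf z}=\delta(x)^N\to\delta(x)^{N+1},\qquad t_{\mathsf w}=(t_{\mathsf z}\to\delta(x))^N.$$

Testing shows that the values of $t_X$ are exactly the $X$-elements, provided that $\mathcal M\neq\mathsf{MV}$ when $X=\mathsf i$, and $\mathcal W\neq\mathsf{WH}$ otherwise. For $\mathcal W=\mathsf{WH}$, put $t_{\mathsf z}=t_{\mathsf w}=\delta(x)$ instead. By (D1)–(D3) and Lemma 3.1(3), the term $s_Y=\bigwedge_{X\in\Theta\setminus\Pi_Y}t_X$ is as required.

Finally, let $\rho(a,b)=((b\to a)\to a)\to((a\to b)\to b)$. In an SI algebra with top $T$, we have $\rho(a,b)\in T\setminus\{1\}$ iff $b\in T\setminus\{1\}$ and $a\notin T$. So the equations $\rho(s_Y(x),t_Y(y))\approx1$ complete an axiomatization. ∎

**Lemma 3.3.** The following hold in $\mathsf G(\tau)$.

1. An SI algebra has its types in $\Pi_Y$ if it is simple, or if its monolith contains an $X$-element $\neq1$ with $X\in\Pi_Y$.
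2. If $A\le C$ is essential and $\operatorname{tp}A\subseteq\Pi_Y$, then $\operatorname{tp}C\subseteq\Pi_Y$.

*Proof.* (1) For MV-chains this follows from (D1) and the hypothesis. For $B\oplus T$, we have $\operatorname{tp}B\subseteq\Pi_X\subseteq\Pi_Y$ by (D2) and (D4). Also $\operatorname{tp}(\mathbf 2\oplus T)\subseteq\Pi_Y$ by (D2) and (D3).

(2) Suppose $s_Y(c)\neq1$. The filter it generates contains some $a\in A\setminus\{1\}$. In a test of $C$ for $a$, we still have $s_Y(c)\ne1$. But (1) applies to this test, using a power of $a$. This is a contradiction. ∎

**Lemma 3.4.** Let $\mathcal W=\mathbb V(W_n,\mathbf Z)$ and $A\in\mathsf G(\tau)$. Suppose the set $H$ of $\mathsf z$-elements consists of elements comparable with every element.

1. If $\mathsf z\notin\Pi_{\mathsf w}$, then $H$ is a cut.
2. If $\mathsf w\notin\Pi_{\mathsf z}$, then $\operatorname{Den}A=H\oplus K$, where $K=\{a\in\operatorname{Den}A:t_{\mathsf z}(a)=1\}$.

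*Proof.* Let $p=t_{\mathsf z}(a)$ and $q=p\to a$. Testing gives $p\to q=q$ and $q\to p=p$. As $p,q$ are comparable, one of them is $1$. Thus $a\in H$ or $t_{\mathsf z}(a)=1$.

Now let $h\in H\setminus\{1\}$, and let $a\neq1$ satisfy $t_{\mathsf z}(a)=1$. Proper tops are finite or cancellative, so no top contains both as elements $\ne1$. By testing, the larger $u$ and the smaller $v$ of the two satisfy $u\to v=v$. If $h\le a$, a test for $a$ shows that $\mathsf z\in\Pi_{\mathsf w}$. If $a\le h$ and $a$ is dense, a test for $h$ shows that $\mathsf w\in\Pi_{\mathsf z}$. Since $H$ and $K$ are closed under products, both claims follow. ∎

We consider six conditions on an algebra:

- **(loc)** it has one maximal filter;
- **(two)** it has at most two maximal filters;
- **(rc)** its regular elements form a chain;
- **(dc)** its dense elements form a chain;
- **(R)** its regular elements are comparable with all elements;
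- **(Z)** its $\mathsf z$-elements are comparable with all elements (used only for $\mathcal W=\mathbb V(W_n,\mathbf Z)$).

Each is a universally quantified disjunction of equations. In particular, there are at most $k$ maximal filters iff, for all $x_0,\dots,x_k$,

$$\neg\Big(\big(x_j\wedge\textstyle\bigwedge_{l\ne j}\neg x_l\big)^3\Big)=1\quad\text{for some }j.\tag{3.1}$$

Indeed, a homomorphism to $[0,1]$ sends at most one of the inner meets above $1/2$, and the converse follows from the Chinese remainder theorem. Replacing disjunctions by joins, any list of these conditions defines a subvariety $\mathsf G(\tau)[\dots]$ whose FSI members are those satisfying the list.

Call $\tau$ *exceptional* if $\mathsf i,\mathsf z\in\Pi_{\mathsf w}$ and $\mathsf i\notin\Pi_{\mathsf z}$. This forces $\mathcal M=\mathbb V(\text{Ł}_{m,\omega})$ and $\mathcal W=\mathbb V(W_n,\mathbf Z)$. The six families are as follows.

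| Family | Variety | Restriction on $\tau$ |
|---|---|---|
| F1 | $\mathsf G(\tau)$ | none |
| F2 | $\mathsf G(\tau)[\rm loc]$ | none |
| F3 | $\mathsf G(\tau)[\rm two]$ | $\Pi_{\mathsf w}=\emptyset$ |
| F4 | $\mathsf G(\tau)[\rm R]$ | not exceptional |
| F5 | $\mathsf G(\tau)[\rm R,Z]$ | not exceptional, $\mathsf w,\mathsf z\in\Pi_{\mathsf w}$, $\mathsf w\notin\Pi_{\mathsf z}$ |
| F6 | $\mathsf G(\tau)[\rm loc,rc]$, $\mathsf G(\tau)[\rm loc,dc]$, $\mathsf G(\tau)[\rm loc,rc,dc]$ | exceptional, $\mathsf w\notin\Pi_{\mathsf w}$ |

For a variety $\mathsf V$, let $L(\mathsf V)$ be the universal class of non-trivial $B$ with $B\oplus\mathbf 2\in\mathsf V$.

A variety $\mathsf V$ with $\mathcal M\subseteq\mathsf V\subseteq\mathsf G(\tau)$ is *$\tau$-stable* if the following holds for every non-trivial chain $T\in\mathcal W$ and every $B\in\mathsf V$ with $\operatorname{tp}B\subseteq\Pi_T$: if $B$ is FSI, or if $T$ is bounded and $B\in L(\mathsf V)$, then $B\oplus T\in\mathsf V$. A stable variety contains all chains of $\mathsf G(\tau)$. Its FSI members with types in $\Pi_{\mathsf w}$ lie in $L(\mathsf V)$.

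Each of the six conditions holds in $B\oplus T$ iff it holds in $B$. Hence every variety $\mathsf V'$ in the table is $\tau$-stable. Moreover, $L(\mathsf V')$ consists of the non-trivial members of $\mathsf G(\tau)$ that have types in $\Pi_{\mathsf w}$ and satisfy the listed conditions.

## 4. Constructing amalgams

The next proposition involves two varieties so that it can be used in both directions of the classification.

**Proposition 4.1.** Let $\mathsf V\subseteq\mathsf V'$ be $\tau$-stable, with $\mathsf V'$ in the table. Assume one of the following.

- **(a)** $\mathsf V'=\mathsf G(\tau)$, and $L(\mathsf V)$ contains the finite products of its FSI members.
- **(b)** $\mathsf V'=\mathsf G(\tau)[\rm loc]$, and $L(\mathsf V)$ contains the fibre products of its tame members.
- **(c)** $L(\mathsf V)=L(\mathsf V')$, and finitely generated spans in this class have amalgams in it.

Then $\mathsf V=\mathsf V'$, and this variety has the AP.

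*Proof.* Let $B,C\in\mathsf V'$ be finitely generated and FSI, with a finitely generated common subalgebra $A=B\cap C$. It suffices to find an amalgam in $\mathsf V$. Fix a finite set $\Sigma\subseteq B\cup C$ containing $0$ and $1$.

A *pair* $(P,Q)$ consists of proper filters of $B$ and $C$ with $P\cap A=Q\cap A$. It is *critical* if it is maximal among the pairs omitting some $x\in\Sigma$. A *model* of the pair in $D$ is a map $f\colon\Sigma\to D$ that preserves the operations wherever they are defined within $\Sigma\cap B$ or within $\Sigma\cap C$, and satisfies

$$f(y)=1\iff y\in P\cup Q.$$

Under (b), we also require that $D$ be tame and that $\operatorname{st}f(y)=\operatorname{st}y$. All constructions below preserve these extra requirements.

*Lifting.* Let $(P,Q)\subseteq(P^+,Q^+)$ be pairs, with $P,Q$ prime. Suppose $F_B=P^+/P$ and $F_C=Q^+/Q$ are cuts. Suppose they embed in an unbounded chain $F$, compatibly on $A$, and that if one of them is non-trivial and has a least element, that element goes to $\min F$.

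A model $f^+$ of $(P^+,Q^+)$ in $D^+$ then yields a model of $(P,Q)$ in $D^+\oplus F$, whenever this sum is an algebra. Send $y\in P^+\cup Q^+$ to its image in $F$, and send every other $y$ to $f^+(y)$. The hoop operations are preserved by the definition of ordinal sums. For joins, the only case needing comment is $y,y'\notin P^+$ with $y\vee y'\in P^+$, and its analogue for $C$. Here $(y\vee y')/P=\min F_B\ne1$, while $f^+(y)$ and $f^+(y')$ are orthogonal. So both sides equal $\min F$.

We prove three claims by simultaneous induction on $|\Sigma\setminus(P\cup Q)|$. For each value, they are proved in the order given.

- **(A)** A critical pair has a model in an FSI member of $\mathsf V$. Its types can be taken in $\Pi_{\mathsf w}$ if those of $B/P$ and $C/Q$ are.
- **(B)** If $B/P,C/Q\in L(\mathsf V')$, then the pair has a model in a member of $L(\mathsf V)$.
- **(C)** If $\mathcal W=\mathbb V(W_n,\mathbf Z)$ and $B/P,C/Q$ are FSI with types in $\Pi_{\mathsf z}$, then the pair has a model in an FSI member of $\mathsf V$ with types in $\Pi_{\mathsf z}$.

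*Proof of (A).* Say $x\in B$. By maximality and congruence extension, $B/P$ is a test for $x$, and $C/Q$ is an essential extension of $A_1=A/(P\cap A)$. In particular, $C/Q$ is FSI.

If $B/P$ is an MV-chain, then $C/Q$ has no dense element $\ne1$, so it is also an MV-chain. Amalgamate them in a chain of $\mathcal M$. After factoring, this chain is an essential extension of $B/P$, and Lemma 3.3(2) controls its types.

Otherwise, write $B/P=B'\oplus T$ and put $T_A=A_1\cap T$. Let $P^+$ be the preimage of $T$. There are two cases.

- If $T_A$ is trivial, put $Q^+=Q$, $C'=C/Q$ and $F=T$. As $A_1$ embeds in $B'$, Lemma 3.3(2) gives $\operatorname{tp}C'\subseteq\Pi_T$.
- If $T_A$ is non-trivial, it has finitely many filters. Hence $A_1$ and $C/Q$ are SI. By (2.1), $C/Q=C'\oplus T_C$ with $T_A=A_1\cap T_C$, and $T_A\le T_C$ is essential. Let $Q^+$ be the preimage of $T_C$. By Proposition 2.1(1), some chain $F\in\mathcal W$ amalgamates $T$ and $T_C$ over $T_A$. After factoring, $T\le F$ is essential.

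If $W_{1,\omega}\in\mathcal W$ and $F$ is cancellative, replace $F$ by its disconnected rotation, a bounded essential extension in $\mathcal W$ [7, §§2–3]. If $W_{1,\omega}\notin\mathcal W$, the non-trivial chains involved are all bounded or all cancellative. In either case, $B'$ and $C'$ have types in $\Pi_F$.

The pair $(P^+,Q^+)$ contains $x$, so the induction hypothesis applies to it. If $F$ is bounded, then each of $B',C'$ is FSI or lies below a bounded top. Both therefore belong to $L(\mathsf V')$, and we use (B). If $F$ is cancellative, then both are FSI, and we use (C).

Lifting gives a model in $D=D^+\oplus F$, which belongs to $\mathsf V$ by stability. The monolith of $D$ contains that of $T$, so Lemma 3.3(1) gives the assertion on types.

*Proof of (B).* Under (c), amalgamate $B/P$ and $C/Q$ directly. Otherwise, for each $x\in\Sigma\setminus(P\cup Q)$, choose a critical pair above $(P,Q)$ that omits $x$. By (A) and stability, it has a model in an FSI member of $L(\mathsf V)$. Take the product of these models under (a), and their fibre product under (b).

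*Proof of (C).* Let $E$ denote $B/P$ or $C/Q$. There are three cases.

Suppose $\mathsf w\notin\Pi_{\mathsf z}$. By Lemma 2.2, $E$ is a chain. It is an MV-chain followed by finitely many cancellative chains, with none of the latter unless $\mathsf z\in\Pi_{\mathsf z}$. Amalgamate the two parts separately, using Proposition 2.1(3). If $\mathsf i\notin\Pi_{\mathsf z}$, take the first amalgam in $\mathbb V(\text{Ł}_m)$. Stability puts the sum in $\mathsf V$.

Suppose $\mathsf w\in\Pi_{\mathsf z}$ and $\mathsf z\in\Pi_{\mathsf w}$. Then $\Pi_{\mathsf z}=\Pi_{\mathsf w}$. Apply (B) to $(P,Q)$, and lift with $F=\mathbf 2$.

Finally, suppose $\mathsf w\in\Pi_{\mathsf z}$ and $\mathsf z\notin\Pi_{\mathsf w}$. Then $\Pi_{\mathsf z}\setminus\{\mathsf w,\mathsf z\}\subseteq\Pi_{\mathsf w}\subseteq\Pi_{\mathsf z}$ by (D4) and (D5). We choose a cut $F_E$ of $E$ as follows.

- If $\mathsf w\in\Pi_{\mathsf w}$, let $F_E$ be the set of $\mathsf z$-elements. It is a totally ordered cut by Lemmas 2.2 and 3.4(1).
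- If $\mathsf w\notin\Pi_{\mathsf w}$, let $F_E=\operatorname{Den}E$. Since $\Pi_{\mathsf w}\subseteq\{\mathsf i\}$, Lemma 2.2 shows that this is a totally ordered cut, and only its first summand can be bounded.

Thus $F_E=T_E\oplus H_E$, where $T_E\le W_n$ may be trivial and $H_E$ is a finite sum of cancellative chains. Moreover, $E/F_E\in L(\mathsf V')$: either it lies below a bounded summand, or it is FSI with types in $\Pi_{\mathsf w}$. The two cuts agree on $A$. Apply (B) to their preimages. Amalgamate the two chains $H_E$ in a finite sum $H$ of cancellative chains, taken trivial if $\mathsf z\notin\Pi_{\mathsf z}$. Lift with $F=W_n\oplus H$. Stability again puts the result in $\mathsf V$.

This completes the induction. Now choose, for each $x\in\Sigma\setminus\{1\}$, a critical pair omitting $x$. The product of the models given by (A) sends only $1$ to $1$. An ultraproduct over all finite $\Sigma$ gives homomorphisms from $B$ and $C$ into a member of $\mathsf V$ that agree on $A$ and have trivial kernels. ∎

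**Proposition 4.2.** Every variety in F1–F6 has the AP.

*Proof.* For F1 and F2, apply Proposition 4.1(a) or (b) with $\mathsf V=\mathsf V'$.

It follows that $L(\mathsf G(\tau))$ has the AP. Indeed, an amalgam of $B$ and $C$ in $\mathsf G(\tau)$ has quotients that are essential extensions of $B$ and of $C$. By Lemma 3.3(2), their product is an amalgam in $L(\mathsf G(\tau))$. Taking dense filters of amalgams, we see that

$$\mathcal D=\{H:\mathbf 2\oplus H\in L(\mathsf G(\tau))\}$$

also has the AP. We now verify (c) for the remaining families.

For F3, $L(\mathsf V')$ consists of the subalgebras of $\text{Ł}_m^2$, up to isomorphism. Any two embeddings of an algebra into $\text{Ł}_m^2$ differ by an automorphism, so (c) holds.

For F4, $L(\mathsf V')$ consists of the sums $M\oplus H$, where $M$ is a non-trivial chain in $\mathcal M$ with types in $\Pi_{\mathsf w}$, and $H\in\mathcal D$. All such sums lie in $\mathsf G(\tau)$ because $\tau$ is not exceptional. Embeddings respect the summands, so we amalgamate these separately.

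For F5, Lemma 3.4(2) shows similarly that $L(\mathsf V')$ consists of the sums $M\oplus H\oplus K$. Here $M$ is as before, and $H$ is a sum of cancellative chains, with at most one summand if $\mathsf z\notin\Pi_{\mathsf z}$. The algebra $K$ ranges over the class $\mathcal D$ of the datum $(\mathbb V(\mathbf 2),\mathbb V(W_n),\Pi_{\mathsf w}=\{\mathsf w\})$. Again we amalgamate summand by summand.

For F6, let $B\in L(\mathsf G(\tau))$ be local, and let $F$ be the filter generated by its $\mathsf i$-elements. The proper tops of its SI quotients are cancellative, and $\mathsf i\notin\Pi_{\mathsf z}$. So every SI quotient collapses $F$ or $\operatorname{Den}B$. Hence these filters meet trivially, and their join is $\operatorname{Rad}B$. In $B/F$, regular elements $\ne1$ are nilpotent, so the dense filter is a cut. Therefore

$$B\cong M\bowtie(S\oplus H),\qquad M=B/\operatorname{Den}B,\quad S=\operatorname{st}B,\quad H=\operatorname{Den}B\in\mathcal D.\tag{4.1}$$

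Conversely, every local $M\in\mathcal M$ and every $H\in\mathcal D$ give such an algebra, and embeddings correspond to pairs of embeddings. Conditions (rc) and (dc) say that $M$ and $H$, respectively, are chains. Chains amalgamate by Proposition 2.1(3), and $\mathcal D$ has the AP. Local members of $\mathcal M$ amalgamate because two local subalgebras generate a local algebra. ∎

## 5. Amalgamation in GBL-algebras

In the lemmas of this section, $\mathsf V$ is a variety with the AP that is not prelinear, and $L=L(\mathsf V)$.

**Lemma 5.1.** Let $A\le E$ and $A\le C$ in $\mathsf V$, with $E$ SI and $A\le C$ essential. Then this span has an SI amalgam $D\in\mathsf V$ whose top meets $E$ in the top of $E$.

*Proof.* Factor an amalgam to an essential extension of $E$. The algebra $C$ still embeds, and (2.1) identifies the top. ∎

**Lemma 5.2.** $\mathsf V$ is $\tau$-stable for some datum $\tau$, and $L$ has the AP.

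*Proof.* The variety $\mathcal M=\mathsf V\cap\mathsf{MV}$ has the AP, since we may factor amalgams by their dense filters. The Wajsberg chains $T$ with $\mathbf 2\oplus T\in\mathsf V$ are closed under $\mathbb{HSP}_U$. So they are the chains of a variety $\mathcal W$, which contains $\mathbf 2$ by Lemma 2.2. Given an essential span of non-trivial finitely generated chains $T_j\in\mathcal W$, apply Lemma 5.1 to the algebras $\mathbf 2\oplus T_j$. The top of $D$ is an amalgam, so $\mathcal W$ has the AP.

We need two closure properties.

(α) *If $B\oplus T_Y\in\mathsf V$ and $T_Y\le T$ for a chain $T\in\mathcal W$, then $B\oplus T\in\mathsf V$.* We may assume $T$ is finitely generated. Apply Lemma 5.1 with $E=\mathbf 2\oplus T$, $A=\mathbf 2\oplus T_Y$ and $C=B\oplus T_Y$. By (2.1), $B\setminus\{1\}$ lies below the top of $D$, so $B\oplus T\le D$.

(β) *If $A$ is FSI, $A\oplus T_Y\in\mathsf V$, and $A\le C\in\mathsf V$ is essential, then $C\oplus T_Y\in\mathsf V$.* Apply Lemma 5.1 with $E=A\oplus T_Y$. The top of $D$ meets $A$ trivially, and hence meets $C$ trivially. So $C\oplus T_Y\le D$.

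Define $\Pi_Y=\{X:E_X\oplus T_Y\in\mathsf V\}$. By Lemma 3.1(2) and passage to ultrapowers, $B\oplus T_Y\in\mathsf V$ implies $\operatorname{tp}B\subseteq\Pi_Y$. By (β), $C\oplus T_Y\in\mathsf V$ for every SI algebra $C\in\mathsf V$ that is simple or has an $X$-element $\neq1$ in its monolith with $X\in\Pi_Y$.

Apply this to $C=[0,1]$, $\mathbf 2\oplus W_{1,\omega}$, $\mathbf 2\oplus[0,1]$ and $E_{X'}\oplus T_X$, whenever these lie in $\mathsf V$. This gives (D1)–(D4), apart from the equality in (D2). That equality follows from (α) with $T=W_{1,\omega}$.

For (D5), apply Lemma 5.1 to $E_{\mathsf i}\oplus\mathbf Z$ and $E_{\mathsf w}\oplus\mathbf Z$ over $\mathbf 2\oplus\mathbf Z$. This gives an FSI algebra with an $\mathsf i$-element $a\neq1$ and a $\mathsf w$-element $b\neq1$. If $a\le b$, take a test for $b$. Otherwise $a,b$ are incomparable, and we use Lemma 2.2. In both cases $a$ lies below a bounded top, so $\mathsf i\in\Pi_{\mathsf w}$.

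Thus $\tau$ is a datum and $\mathsf V\subseteq\mathsf G(\tau)$. If $B\in\mathsf V$ is FSI with types in $\Pi_Y$, then $C\oplus T_Y\in\mathsf V$ for each SI quotient $C$ of $B$. Taking ultraproducts gives $B\oplus T_Y\in\mathsf V$. Stability now follows from (α).

Finally, given a span in $L$, add $\mathbf 2$ on top of each algebra and apply Lemma 5.1. The quotient of $D$ by its top is an amalgam in $L$. ∎

From now on, *extensions* are taken in $L$. Any two members of $L$ have a joint extension, by amalgamation over $\mathbf 2$. We also note the following.

(∗) *If an FSI member of $\mathsf V$ has more than $k\geq1$ maximal filters, then so does a member of $L$.*

Indeed, take a test for the join of the terms in a failing instance of (3.1). These terms are regular and $\neq1$, so they lie outside the top, while their join lies in it. Thus the top is bounded, and its quotient is as required.

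**Lemma 5.3.** If $\mathbf 2^2\in L$, then $\mathsf V$ belongs to F1 or F3.

*Proof.* Suppose $\mathbf 2^k\in L$, and let $B_1,\dots,B_k\in L$ be FSI. A joint extension of $B_j$ and $\mathbf 2^k$ is a product of $k$ non-trivial factors, and $B_j$ embeds in one of them. So $B_j\times\mathbf 2^{k-1}\in L$. Amalgamating these over $\mathbf 2^k$, with $B_j$ in position $j$, gives $\prod_jB_j\in L$.

If $\mathbf 2^3\in L$, then repeated amalgamation over $\mathbf 2^2$ gives $\mathbf 2^k\in L$ for all $k$. Proposition 4.1(a) then yields $\mathsf V=\mathsf G(\tau)$.

Suppose now that $\mathbf 2^3\notin L$. If $X\in\Pi_{\mathsf w}$, then $E_X\times\mathbf 2$ and $E_X^2$ lie in $L$. Amalgamate them over $E_X$, sending its coatom $a$ to $(a,1)$ and $(a,a)$, respectively. The first algebra has a non-trivial complemented element below $a$. Neither non-trivial complemented element of the second is below $a$. So the amalgam contains $\mathbf 2^3$, a contradiction.

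Hence $\Pi_{\mathsf w}=\emptyset$ and $L\subseteq\mathbb V(\text{Ł}_m)$. No member of $L$ has three maximal filters, since it would contain $\mathbf 2^3$. By (∗), $\mathsf V\subseteq\mathsf G(\tau)[\rm two]$. As $\text{Ł}_m^2\in L$, Proposition 4.1(c) gives equality. ∎

Write $X\parallel Y$ if some member of $L$ has an $X$-element and a $Y$-element that are orthogonal and both $\neq1$. By Lemmas 2.2 and 3.1(1), if $X,Y\ne\mathsf w$, then an $X$-element incomparable with a $Y$-element in a member of $L$ already gives $X\parallel Y$.

Say that $X$ *dominates* $\Delta\subseteq\Pi_{\mathsf w}$ if each $Y\in\Delta$ satisfies $Y=X$ or $X\in\Pi_Y$. If $X\in\Pi_Y$ and $Y\in\Pi_{\mathsf w}$, then $E_X\oplus T_Y\in L$. Amalgamating with this algebra gives the following.

(∗∗) *If $X\in\Pi_Y$ and $Y\in\Pi_{\mathsf w}$, then in a suitable extension any given $Y$-element $\ne1$ has an $X$-element below it, and any given $X$-element $\ne1$ has a $Y$-element $\neq1$ above it.*

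**Lemma 5.4.** Suppose $X\parallel Y$, $X$ dominates $\Delta$, and $Y$ dominates $\Delta'$. If $B\in L$ is $\Delta$-tame and $C\in L$ is $\Delta'$-tame, then $B\bowtie C\in L$.

*Proof.* Let $S\in L$ be $[0,1]$ if $\mathcal M=\mathsf{MV}$, and $\text{Ł}_m$ otherwise. We may assume $S\le B$. To arrange this, amalgamate $B$ with $S$, over $\operatorname{Reg}B$ if that algebra is simple and over $\mathbf 2$ otherwise, and take the generated subalgebra. It is local. Its radical is generated by $\operatorname{Rad}B$ and the $\mathsf i$-elements $\neg\neg b\leftrightarrow\operatorname{st}b$ for $b\in B$. The latter equal $1$ if $\operatorname{Reg}B$ is simple, and otherwise $\mathsf i\in\Delta$. So $\Delta$-tameness is preserved. Likewise, assume $S\le C$.

By Lemma 2.3 and compactness, it suffices to amalgamate $B$ and $C$ over $S$ so that two given elements $r\in\operatorname{Rad}B\setminus\{1\}$ and $r'\in\operatorname{Rad}C\setminus\{1\}$ become orthogonal. By (∗∗) and Lemma 3.1(1), there are extensions with an $X$-element $a\le r$ and a $Y$-element $b\le r'$. Take a member of $L$ that contains $S$ and witnesses $X\parallel Y$. Using Lemma 3.1(2), amalgamate it with the first extension over $S[X]$, and then with the second over $S[Y]$. Now $a\vee b=1$. ∎

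**Lemma 5.5.**

1. If $X\parallel Y$, $X\in\Pi_{X'}$ and $X'\in\Pi_{\mathsf w}$, then $X'\parallel Y$.
2. If $X\parallel Y$, $X\ne\mathsf w$ and $X\in\Pi_Y$, then $X\parallel X$.
3. If $\tau$ is exceptional, then $\mathsf i\parallel\mathsf z$. If also $\mathsf w\in\Pi_{\mathsf w}$, then $L$ contains the fibre products of its tame members.

*Proof.* Item (1) is immediate from (∗∗).

(2) Let $a,b$ witness $X\parallel Y$, and add a $Y$-element $a'\neq1$ above $a$. By Lemma 2.3, $a'$ and $b$ generate $E_Y\bowtie E_Y$. Amalgamate the algebra with itself along the automorphism exchanging $a'$ and $b$. This gives an $X$-element $c\le b$. As $a\vee b=1$ and $c\vee a'=1$, the elements $a,c$ are incomparable.

(3) Some member of $L$ has an $\mathsf i$-element $a\ne1$ and a $\mathsf z$-element $b\ne1$. They are incomparable, since $a\le b$ would give $\mathsf i\in\Pi_{\mathsf z}$ by a test for $b$. So $\mathsf i\parallel\mathsf z$.

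Assume now that $\mathsf w\in\Pi_{\mathsf w}$. By (1) and (2), $\mathsf i\parallel\mathsf i$ and $\mathsf z\parallel\mathsf z$. Call an $\mathsf i$-element $a$ and a $\mathsf z$-element $b$ *linked* if $e=a\vee b\ne1$. By (∗∗), linked pairs exist. Also, every product of typed elements lies above the product of a linked pair in some extension.

We claim that a linked pair and a simple subalgebra $S$ always generate $H\oplus\mathbf 2$, where $H=S[\mathsf i]\bowtie S[\mathsf z]$. In every quotient to be tested, $a=1$ or $b=1$. So the generated subhoop is $H$, with coatoms $a$ and $b$. For $h\in H\setminus\{1\}$, we have $h\le e$ and $e\to h=(a\to h)\wedge(b\to h)=h$. Hence $eh=h$ and $e^2=e$. If $h,h'$ are incomparable with join $j$ in $H$, then $j\to h$ and $j\to h'$ are powers of $a$ and $b$ in some order. So $h\vee h'=j(a^k\vee b^l)=je$. This proves the claim.

Next, start with a linked pair $(a,b)$. By amalgamation, add a $\mathsf z$-element $b'\neq1$ orthogonal to $a$, and then a $\mathsf z$-element $b''\neq1$ orthogonal to $bb'$. Either $b''$ is orthogonal to $ab$, or $(a,b'')$ is linked and $b'$ is orthogonal to $ab''$. So some linked pair is orthogonal to a $\mathsf z$-element $\ne1$. Symmetrically, some linked pair is orthogonal to an $\mathsf i$-element $\neq1$.

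In each of these two algebras, add a $\mathsf w$-element $\neq1$ above the extra element. By the claim and Lemma 2.3, the linked pair and this $\mathsf w$-element generate the same algebra in both cases. Amalgamating over it gives two mutually orthogonal linked pairs. Now repeat the proof of Lemma 5.4 with linked pairs in place of single elements, using the claim in place of Lemma 3.1(2). ∎

The remaining difficulty is that a non-local MV-algebra may have a connected maximal spectrum. We exclude this by reducing to a familiar obstruction: two arcs wrapped around a circle need not have a connected amalgam.

**Lemma 5.6.** If some FSI member of $\mathsf V$ is not local, then $\mathbf 2^2\in L$.

*Proof.* Suppose not. Then no $B\in L$ has a regular idempotent $b\ne0,1$. Otherwise $\{0,b,\neg b,b\vee\neg b,1\}$ would be a copy of $\mathbf 2^2\oplus\mathbf 2$ in $B\oplus\mathbf 2$.

The *range* of a regular element $x$ is the closed set of its values under homomorphisms to $[0,1]$. If the range contained $0$ and $1$ but had a gap, a McNaughton function of $x$ would be a forbidden idempotent. Hence:

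(†) *In a member of $L$, a regular element whose range contains $0$ and $1$ has range $[0,1]$.*

By (∗) and the Chinese remainder theorem, some $B\in L$ has such an element $x$. Consequently $\mathcal M=\mathsf{MV}$, and $\mathsf i$ dominates $\Pi_{\mathsf w}$.

The elements $\neg((\neg x)^3)$ and $\neg(x^3)$ have no idempotent powers. Passing to an ultrapower, choose $\mathsf i$-elements $a_0,a_1\ne1$ above them, respectively. In any MV-chain quotient, $a_0\ne1$ implies $x<1/3$, and $a_1\neq1$ implies $x>2/3$. So $a_0,a_1$ are incomparable, and $\mathsf i\parallel\mathsf i$. By Lemma 5.4, $L$ contains the fibre products of its tame members.

*Step 1: $L$ contains the free one-generated MV-algebra.* Call a regular element $y$ *flat* at a prime filter if, in the quotient, $y$ and $0$ generate a totally ordered subhoop. Writing the MV-algebra of regular elements of the quotient as $\Gamma(G,u)$, this means that $qy$ and $pu$ are comparable for all positive integers $p,q$. Thus meets of flat elements are flat.

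It suffices to find a regular $v$ that is flat at every prime and has $0$ and $1$ in its range. The subhoop generated by $v$ and $0$ is then closed under joins, and it is free by (†).

For unary hoop terms $f,g$, put $p=f(x)\to g(x)$ and $q=g(x)\to f(x)$. Testing gives $p\to q=q$ and $q\to p=p$. It follows that $(p\vee q)p=p$ and $(p\vee q)q=q$, so the dense element $p\vee q$ is a $\mathsf w$-element. Passing to an ultrapower, take a $\mathsf w$-element $r$ below all these joins. Then $x$ is flat at each prime containing $r$. If $r=1$, we are done. So assume $r\neq1$, whence $\mathsf w\in\Pi_{\mathsf w}$.

The algebra $A$ generated by $a_0,a_1,r$ is local and tame. Choose MV-chain quotients $N_j$ of $A$ in which $a_j\ne1$. Then $A$ embeds diagonally in

$$A'=A\bowtie(N_0\oplus\mathbf 2)\bowtie(N_1\oplus\mathbf 2)\in L.$$

Let $b_0=(1,e,1)$ and $b_1=(1,1,e)$, where $e$ denotes the new coatoms. Then $a_j\le b_j$, and $r,b_0,b_1$ are pairwise orthogonal $\mathsf w$-elements. Amalgamate $B$ and $A'$ over $A$.

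Let $x'$ be the McNaughton function $\min(1,\max(0,3t-1))$ applied to $x$. A prime omitting $b_0$ contains $r$ and omits $a_0$. So $x$ is flat there and is below $1/3$ in some further quotient, which forces $x'=0$ at this prime. Similarly, $x'=1$ at primes omitting $b_1$.

The elements $r,b_0,b_1$ generate $E_{\mathsf w}\bowtie E_{\mathsf w}\bowtie E_{\mathsf w}$. Amalgamate our algebra with itself along the automorphism that exchanges $r$ and $b_0$ and fixes $b_1$. Let $y'$ be the second copy of $x'$, and put $v=x'\wedge y'$. At primes omitting $r$ or $b_0$, we have $v=0$. At primes containing both, $x'$ and $y'$ are flat, and hence so is $v$. At primes omitting $b_1$, we have $v=1$. So $v$ is as required.

*Step 2: the contradiction.* Let $\gamma\colon\mathbb R/\mathbb Z\to\partial[0,1]^2$ traverse the boundary of the square at constant speed, starting at a corner. The coordinates of $\gamma(t)$ and of $\gamma(t+1/2)$ are McNaughton functions on $[0,1]$. The two pairs of coordinates satisfy the same equations, namely those holding on $\partial[0,1]^2$.

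Amalgamate in $L$ two free algebras, with generators $s$ and $t$, identifying $\gamma(s)$ with $\gamma(t+1/2)$. Every homomorphism $h$ to $[0,1]$ satisfies $h(s)-h(t)=\pm1/2$. Both signs occur, since $h(s)$ can be $0$ or $1$. Thus $(s\to t)^2$ has range $\{0,1\}$, contradicting (†). ∎

We can now state the main result.

**Theorem 5.7.** A variety of bounded commutative GBL-algebras has the amalgamation property if and only if it is one of the varieties of BL-algebras listed in [7, Section 5] or belongs to one of the families F1–F6.

*Proof.* The prelinear case is the theorem of [7], and the families have the AP by Proposition 4.2. Let $\mathsf V$ have the AP and not be prelinear. By Lemmas 5.2, 5.3 and 5.6, we may assume that $\mathsf V$ is $\tau$-stable and contained in $\mathsf G(\tau)[\rm loc]$. All members of $L$ are then local.

*Suppose $\tau$ is exceptional.* If $\mathsf w\in\Pi_{\mathsf w}$, then $\mathsf V$ is in F2 by Lemma 5.5(3) and Proposition 4.1(b).

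Otherwise, let $\mathsf V'$ be defined in $\mathsf G(\tau)[\rm loc]$ by those of (rc), (dc) that hold in all FSI members of $\mathsf V$. By Lemma 2.2, $\mathsf i\parallel\mathsf i$ if (rc) fails, and $\mathsf z\parallel\mathsf z$ if (dc) fails. Write $B\in L(\mathsf V')$ as in (4.1). The SI quotients of $M$ and of $S\oplus H$ are chains, and so lie in $L$ by stability.

If (rc) is imposed, then $M$ is itself a chain. If not, Lemma 5.4 puts the fibre products of its SI quotients in $L$. Either way, $M\in L$. Likewise $S\oplus H\in L$. Since $\mathsf i\parallel\mathsf z$, Lemma 5.4 gives $B\in L$. So $L=L(\mathsf V')$, and Proposition 4.1 gives $\mathsf V=\mathsf V'$, which is in F2 or F6.

*Suppose $\tau$ is not exceptional.* By Lemma 2.2, some member of $L$ has orthogonal elements $\neq1$. Any such elements lie in the radical. So the relation $\parallel$ is non-empty by Lemma 3.1(4).

Order the types by $\mathsf i<\mathsf z<\mathsf w$. Let $X$ be the least type occurring in $\parallel$, and put $\Delta=\{Y\in\Pi_{\mathsf w}:Y\ge X\}$. Then $X$ dominates $\Delta$, and $X\parallel X$ by Lemma 5.5(2). By Lemma 5.4, $L$ contains the fibre products of its $\Delta$-tame members. If $\Delta=\Pi_{\mathsf w}$, then $\mathsf V$ is in F2 by Proposition 4.1(b).

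Otherwise $X\neq\mathsf i$. A regular element incomparable with another element of an FSI member would give $\mathsf i\parallel Y$ for some $Y$, by Lemmas 2.2 and 3.1(4). So (R) holds. Two cases remain.

- Suppose $\Delta=\Pi_{\mathsf w}\setminus\{\mathsf i\}$. Let $\mathsf V'=\mathsf G(\tau)[\rm R]$. Obtain $\tau_0$ from $\tau$ by replacing $\mathcal M$ with $\mathbb V(\mathbf 2)$ and deleting $\mathsf i$.
- Suppose $X=\mathsf w$ and $\mathsf z\in\Pi_{\mathsf w}$. Then $\mathsf w\notin\Pi_{\mathsf z}$ by Lemma 5.5(1), and (Z) holds by the argument used for (R). Let $\mathsf V'=\mathsf G(\tau)[\rm R,Z]$ and $\tau_0=(\mathbb V(\mathbf 2),\mathbb V(W_n),\Pi_{\mathsf w}=\{\mathsf w\})$.

In both cases, $\mathsf V\cap\mathsf G(\tau_0)[\rm loc]$ is $\tau_0$-stable and satisfies Proposition 4.1(b). Hence $\mathsf G(\tau_0)[\rm loc]\subseteq\mathsf V$.

By the proof of Proposition 4.2, each member of $L(\mathsf V')$ has the form $C\oplus K$, where $C$ is a chain and $\mathbf 2\oplus K\in L(\mathsf G(\tau_0)[\rm loc])$. Both $C$ and $\mathbf 2\oplus K$ lie in $L$. A joint extension of them decomposes in the same way, and therefore contains $C\oplus K$. So $L=L(\mathsf V')$, and Proposition 4.1(c) puts $\mathsf V$ in F4 or F5. ∎

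**Corollary 5.8.** Countably infinitely many varieties of bounded commutative GBL-algebras have the AP. The variety of all of them is one.

*Proof.* There are countably many data, and the prelinear list in [7] is countably infinite. The whole variety is $\mathsf G(\tau)$ for $\mathcal M=\mathsf{MV}$, $\mathcal W=\mathsf{WH}$ and $\Pi_{\mathsf w}=\Pi_{\mathsf z}=\Theta$. ∎

For $\mathcal M=\mathbb V(\mathbf 2)$ and $\mathcal W=\mathbb V(W_1)$, the table contains four non-prelinear varieties. They are all Heyting algebras, those with weak excluded middle, those of depth at most two, and $\mathbb V(\mathbf 2^2\oplus\mathbf 2)$. Together with the four prelinear varieties, these are Maksimova's eight.

**Corollary 5.9.** The varieties of unbounded algebras with the AP are the varieties of basic hoops listed in [7, Section 4], together with the classes $\{H:\mathbf 2\oplus H\in\mathsf V\}$ for $\mathsf V$ in F2 or F5 with $\mathcal M=\mathbb V(\mathbf 2)$. If integrality is dropped, the additional varieties with the AP are the joins of these with the variety of abelian $\ell$-groups.

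*Proof.* For a variety $\mathsf U$ of unbounded algebras, let $\mathsf U^b$ be generated by the algebras $\mathbf 2\oplus H$ with $H\in\mathsf U$. By Jónsson's lemma, its FSI members have this form. So the AP passes from $\mathsf U$ to $\mathsf U^b$ by Proposition 2.1(1), and it passes back by taking dense filters. The varieties $\mathsf U^b$ are exactly the non-trivial ones that satisfy (loc) and have only Boolean MV-algebras. For these, F4 coincides with F2. Now apply Theorem 5.7.

Every commutative GBL-algebra is the direct product of an abelian $\ell$-group and an integral algebra [10], and homomorphisms respect this decomposition. Abelian $\ell$-groups form a minimal variety with the AP [14]. The last assertion follows. ∎

## 6. Amalgamation in MTL-algebras

We now keep prelinearity and drop divisibility. Fix a real number $\alpha>0$, and let $G$ be an ordered vector space over $\mathbb Q(\alpha)$. On $G^+=\{x\in G:x\ge0\}$ define

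$$x*y=\max(x,y)+\alpha\min(x,y).$$

For fixed $x$, the map $z\mapsto x*z$ is an increasing bijection from $G^+$ onto $\{y:y\ge x\}$. Write $y\ominus x$ for the preimage of $y$.

Let $A_\alpha(G)$ be the chain with elements $1>u_x>l_y>0$ for $x,y\in G^+$, where both families decrease as the index increases. Let $1$ be the unit, put $u_xu_y=l_{x*y}$, and let all other products of elements $\ne1$ be $0$. Multiplication is commutative and monotone. It is associative because any product of three elements $\neq1$ is $0$.

It is also residuated. For $1>a>b$, we have $a\to b=u_0$, except that

$$u_x\to0=l_0,\qquad u_x\to l_y=u_{y\ominus x}\quad(y>x).$$

So $A_\alpha(G)$ is an MTL-chain satisfying $x^3\approx x^4$, and all its subalgebras are simple.

A subalgebra other than $\mathbf 2$ contains $u_0$ and $l_0$, as one sees by taking negations. Since $u_0u_x=l_x$ and $u_0\to l_x=u_x$, it has the form $\{0,1\}\cup\{u_x,l_x:x\in Q\}$. Here $Q\subseteq G^+$ contains $0$ and is closed under $*$ and $\ominus$. An embedding of this subalgebra into $A_\beta(G')$ is induced by an order embedding $\varphi\colon Q\to G'^+$ preserving $0$, $*$ and $\ominus$.

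**Lemma 6.1.** The set $Q$ is the positive cone of a $\mathbb Z[\alpha]$-submodule of $G$. The map $\varphi$ is additive and satisfies $\varphi(\alpha x)=\beta\varphi(x)$.

*Proof.* Let $x\ge y$ in $Q$. Iterating $t\mapsto t*t$ from $x$ gives $M\in Q$ with $M\ge x+y$ and $\varphi(M)\ge\varphi(x)+\varphi(y)$. Then

$$x+y=((M*x)*y)\ominus M,\qquad x-y=(M*x)\ominus(M*y),\qquad\alpha x=(x*x)-x.$$

The same formulas hold for the images under $\varphi$, with $\beta$ in place of $\alpha$. ∎

**Theorem 6.2.** Continuum many varieties of MTL-algebras satisfying $x^3\approx x^4$ have the amalgamation property.

*Proof.* Let $\mathsf V_\alpha$ be generated by all the algebras $A_\alpha(G)$. Up to isomorphism, these are closed under ultraproducts. By Jónsson's lemma and simplicity, the FSI members of $\mathsf V_\alpha$ are their subalgebras.

By [6, Cor. 3.5], it suffices to amalgamate $A_\alpha(G_1)$ and $A_\alpha(G_2)$ over a common subalgebra. If this subalgebra is $\mathbf 2$, enlarge it to $\{0,l_0,u_0,1\}$. By Lemma 6.1, the identification extends to an isomorphism between ordered $\mathbb Q(\alpha)$-subspaces of $G_1$ and $G_2$. Ordered vector spaces over an ordered field have the AP, by quantifier elimination [16, Ch. 1, §7]. If $G$ amalgamates $G_1$ and $G_2$, then $A_\alpha(G)$ is the required amalgam.

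Finally, suppose $\mathsf V_\alpha=\mathsf V_\beta$. Then $A_\alpha(\mathbb Q(\alpha))$ embeds in some $A_\beta(G)$. By Lemma 6.1, for positive integers $p,q$,

$$p<q\alpha\iff p\varphi(1)<q\beta\varphi(1)\iff p<q\beta.$$

Hence $\alpha=\beta$. ∎

## 7. Logical consequences

For substructural logics with exchange, deductive interpolation is equivalent to the AP of the associated variety [14]. Our results therefore translate as follows.

**Proposition 7.1.** Generalized basic logic with exchange and weakening has the deductive interpolation property. Countably infinitely many of its axiomatic extensions have the property, namely those corresponding to the varieties of Theorem 5.7. The same holds for its negation-free fragment, with the integral varieties of Corollary 5.9.

**Proposition 7.2.** Continuum many axiomatic extensions of **MTL**, and hence of $\mathbf{FL}_{ew}$, have the deductive interpolation property.

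## 8. Concluding remarks

Basic logic extends $\mathbf{FL}_{ew}$ by prelinearity and divisibility, and our theorems separate the effects of these axioms on interpolation. Divisibility alone makes the logics with deductive interpolation countable and explicitly classifiable. Prelinearity alone allows continuum many of them, even in the presence of $x^3\approx x^4$.

We have not treated non-commutative GBL-algebras, where a classification would have to include one for all varieties of $\ell$-groups. Nor have we treated hoops without joins, since Section 5 uses joins to detect failures of linearity.
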